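# Symplectically aspherical groups via the Lovász local lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ibáñez, Kędra, Rudyak and Tralle gave criteria for a group to be the fundamental group of a symplectically aspherical manifold with $\pi_2\neq0$. The difficulty in their proof lies in Donaldson's theorem on symplectic hypersurfaces. We give a short, complete proof that includes a new proof of Donaldson's theorem. A single random choice, controlled by the Lovász local lemma, replaces both the quantitative Sard theorem and the iterative globalization. We also show that the only symplectically aspherical groups not realized with $\pi_2\ne0$ are the surface groups.

## 1. Introduction

Symplectic manifolds are closed, connected and of positive dimension. A symplectic manifold $(M,\omega)$ is *symplectically aspherical* if $\omega$ integrates to zero over every smooth map $S^2\to M$. We then call $\pi_1(M)$ a *symplectically aspherical group* and say that $M$ *realizes* it.

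Let $\mathcal A$ be the class of groups realized with $\pi_2(M)=0$, and $\mathcal B$ the class realized with $\pi_2(M)\ne0$. A subscript prescribes $\dim M$. A *surface group* is the fundamental group of a closed orientable surface of positive genus.

The main theorem of [IKRT] on these classes is the following.

**Theorem A** ([IKRT, Theorem 6.3]). *Let $\pi$ and $\tau$ be symplectically aspherical groups.*

1. *If $\pi\in\mathcal A_4$, then $b_1(\pi)\ge b_3(\pi)$.*
2. *If $b_1(\pi)<b_3(\pi)$, then $\pi\in\mathcal B$.*
3. *If $\pi$ is realized by $M$ with $\pi_3(M)=0$ and $b_1(M)<b_3(M)$, then $\pi\in\mathcal B$.*
4. *If $\max\{b_3(\pi),b_3(\tau)\}\ge1$, then $\pi\times\tau\in\mathcal B$.*
5. *If $\max\{b_2(\pi),b_2(\tau)\}\ge2$ and $\max\{b_1(\pi),b_1(\tau)\}\ge1$, then $\pi\times\tau\in\mathcal B$.*
6. *$\pi\times\mathbb Z^4\in\mathcal B$.*

### Previous proofs

The proof in [IKRT] uses Donaldson's hypersurface theorem and its Lefschetz property [D, Theorem 1 and Proposition 39] to pass to dimension four, and then counts Betti numbers. Nearly all the work is in the cited theorem, whose original proof uses Yomdin's ideas on the complexity of real algebraic sets.

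The simplest earlier proof of Donaldson's theorem known to me is Auroux's [A2]. After constructing Gaussian peak sections, it has four steps.

- Approximate a nearly holomorphic map by a holomorphic one, using elliptic theory.
- Approximate that map by a polynomial of logarithmic degree.
- Enclose its image in an algebraic hypersurface of controlled degree, and bound the volume of a tube around it by the monotonicity formula.
- Colour a net in the manifold and perturb one colour at a time, showing that the shrinking transversality constants survive the interference between perturbations.

Mohsen [M] extends Donaldson's method to transversality along submanifolds. The recent direct proof for Riemann surfaces by Hedenmalm and Xie [HX, §4] also uses polynomial approximation, a tube estimate and induction on colours.

### What is new

**All four steps are removed.** We keep Donaldson's peak sections and Auroux's idea of multiplying them by affine functions. We cut them off at a fixed radius $R$ and add them with independent random coefficients.

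On a unit ball, the 1-jet of the sum is somewhere smaller than $e^{-R}$ with probability exponentially small in $R$. Each such event depends on only polynomially many others, so the local lemma avoids them all at once. To my knowledge this argument is new. It occupies Section 2, and Section 3 deduces Donaldson's hypersurface theorem with its Lefschetz property.

In Section 4, one Euler characteristic computation proves parts 4–6 together. It shows that the hypothesis on $b_1$ in part 5 is unnecessary. It also covers a case missed by the argument in [IKRT]. That argument needs $b_3(\pi\times\tau)>b_1(\pi\times\tau)$, but equality holds if $b_3(\pi)=b_3(\tau)=b_1(\tau)=0$ and $b_2(\tau)=1$. The numerical hypotheses of part 5 allow these values.

The proof of Theorem A uses only textbook material: Darboux charts, connections on line bundles, Morse theory, Poincaré duality and Chern classes. The local lemma is proved below.

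Section 5 adds the following strengthening. It cites one further result, on branched covers, and is not needed for Theorem A.

**Theorem B.** *A symplectically aspherical group belongs to $\mathcal B$ if and only if it is not a surface group. Moreover, $\mathcal B=\mathcal B_4$.*

The first examples with $\pi_2\neq0$ are due to Kollár, using subvarieties, and to Gompf, using branched covers; see [G]. Cyclic covers of aspherical projective varieties are studied in [DDJ]. Sections 4 and 5 apply these two ideas to an arbitrary symplectically aspherical manifold.

## 2. A transverse section

Let $(M^{2n},\omega)$ be symplectic with $[\omega]/2\pi$ integral. Choose a Hermitian line bundle $L$ with a unitary connection of curvature $-i\omega$. Its Chern class $h=c_1(L)$ may be any integral lift of $[\omega]/2\pi$. Choose also a compatible almost complex structure $J$.

When working with $L^k$, all norms, distances and closed balls $B(x,r)$ refer to the metric $g_k=k\,\omega(\cdot,J\cdot)$. Tensors carry the Hilbert–Schmidt norm and are differentiated using the Levi-Civita connection. We write
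$$\nabla s=\partial s+\bar\partial s,\qquad \bar\partial s=\tfrac12(\nabla s+i\,\nabla s\circ J).$$

**Proposition 1.** *For every sufficiently large $k$ there is a smooth section $s$ of $L^k$ such that, at every point of $M$,*
$$|\bar\partial s|+|\nabla\bar\partial s|<\tfrac1{10}\bigl(|s|+|\nabla s|\bigr).\tag{1}$$

In this section $C$ denotes positive constants depending only on $(M,\omega,J)$. **They depend neither on $k$ nor on the cutoff radius $R$.**

### Three standard tools

**Packing.** For $0<\varepsilon\le1\le r$,
$$\text{an $\varepsilon$-separated subset of a ball of radius $r$ has at most $C(r/\varepsilon)^{2n}$ points.}\tag{2}$$
Indeed, for $g_1$, compactness gives $\operatorname{vol}B(x,t)\le Ct^{2n}$ for all $t$, and $\operatorname{vol}B(x,t)\ge t^{2n}/C$ for $t\le1$. By scaling, the same bounds hold for every $g_k$ with $k\ge1$. Now compare volumes.

**Lemma 2** (local lemma, Erdős–Lovász [EL]). *Let $E_1,\dots,E_m$ be events of probability at most $q$. Suppose that each $E_i$ is independent of the family of all the other events, once at most $N$ of them are omitted. If $N\ge1$ and $4Nq\le1$, then with positive probability none of the events occurs.*

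*Proof.* Let $G_S$ be the event that no $E_j$ with $j\in S$ occurs. We show by induction on $|S|$ that
$$\mathbb P(E_i\cap G_S)\le2q\,\mathbb P(G_S)\qquad(i\notin S).$$
Obtain $T$ from $S$ by removing the indices omitted for $E_i$. Then
$$\mathbb P(E_i\cap G_S)\le\mathbb P(E_i\cap G_T)\le q\,\mathbb P(G_T).$$
If $T=S$ we are done. Otherwise the induction hypothesis applies to $T$, and
$$\mathbb P(G_S)\ge\mathbb P(G_T)-\sum_{j\in S\setminus T}\mathbb P(E_j\cap G_T)\ge(1-2Nq)\,\mathbb P(G_T)\ge\tfrac12\mathbb P(G_T).$$
This completes the induction. Hence $\mathbb P(G_{\{1,\dots,m\}})\ge(1-2q)^m>0$. ∎

**Lemma 3** (peak sections, after [D] and [A2]). *Let $R\ge3$, and let $k$ be sufficiently large in terms of $R$. For every $p\in M$ there are smooth sections $\sigma_{p,a}$ of $L^k$, linear in $a\in\mathbb C^{n+1}$ and supported in $B(p,3R)$, such that*

- (a) $|\nabla\sigma_{p,a}|+|\nabla^2\sigma_{p,a}|\le C|a|$ *everywhere;*
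- (b) $|\bar\partial\sigma_{p,a}|+|\nabla\bar\partial\sigma_{p,a}|\le Ce^{-2R}|a|$ *everywhere;*
- (c) $|\sigma_{p,a}|+|\nabla\sigma_{p,a}|\ge|a|/C$ *on $B(p,1)$.*

*Proof.* First work on flat $\mathbb C^n$ with the connection
$$d+\tfrac14\sum_j(z_j\,d\bar z_j-\bar z_j\,dz_j),$$
whose curvature is $-i\omega_0$. For this connection, $fe^{-|z|^2/4}$ is holomorphic whenever the function $f$ is. Fix a smooth function $\beta$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put
$$\sigma_a(z)=\beta(|z|/R)\,(a_0+a_1z_1+\dots+a_nz_n)\,e^{-|z|^2/4}.$$

Its covariant derivatives of order at most two are bounded by
$$C|a|(1+|z|)^3e^{-|z|^2/4}\le C|a|e^{-2|z|}.$$
This gives (a). It also gives (b), because $\bar\partial\sigma_a$ is supported in $\{|z|\ge R\}$.

At a point with $|z|\le2$, the 1-jet of $\sigma_a$ vanishes only if the 1-jet of the affine factor does, that is, only if $a=0$. On this ball $\sigma_a$ does not depend on $R$. By compactness, the inequality in (c) holds on $\{|z|\le2\}$.

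We now transfer $\sigma_a$ to $M$. Choose Darboux charts centred at the points $p\in M$ in which $J$ is standard at the origin. We may take them to have a common radius, with $J$ uniformly bounded in $C^1$. To obtain them, compose the charts of a finite Darboux atlas with translations and with linear symplectic maps from a compact set.

Multiply the coordinates by $\sqrt k$. Then $k\omega$ becomes $\omega_0$. In a suitable unitary trivialization the connection on $L^k$ is exactly the one above, since unitary connections on a line bundle over a ball with equal curvature are gauge equivalent. For large $k$ the chart contains $\{|z|\le3R\}$. Define $\sigma_{p,a}$ by the same formula, extended by zero.

Keep $R$ fixed and let $k\to\infty$. On $\{|z|\le3R\}$, the tensors $J$ and $g_k$ converge in $C^1$ to the flat ones, uniformly in $p$. So eventually
$$B(p,1)\subset\{|z|\le2\},\qquad\{|z|\le2R\}\subset B(p,3R).$$
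The left sides of (a)–(c) involve at most one derivative of $J$ and $g_k$. For $|a|=1$ they therefore converge uniformly to their flat values. Thus (a)–(c) hold for large $k$ with the flat constants doubled. ∎

### Proof of Proposition 1

Let $R\ge3$, to be fixed below, and let $k$ be as in Lemma 3. Put $\eta=e^{-R}$.

Choose a maximal 1-separated set $\Lambda\subset M$. The unit balls around its points cover $M$. By (2), there is a positive integer $N\le CR^{2n}$, independent of $k$, such that every ball of radius $8R$ contains at most $N$ points of $\Lambda$.

Choose vectors $a_p$, for $p\in\Lambda$, independently and uniformly from the unit ball of $\mathbb C^{n+1}$. Set
$$s=\sum_{p\in\Lambda}\sigma_{p,a_p},\qquad F=|s|+|\nabla s|.$$
At most $N$ terms contribute at any point. By (a) and (b), for every choice of the coefficients,
$$F\text{ is $CN$-Lipschitz},\qquad|\bar\partial s|+|\nabla\bar\partial s|\le CN\eta^2.\tag{3}$$

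*One point.* Given $x\in M$, choose $p\in\Lambda$ with $x\in B(p,1)$, and condition on all coefficients except $a_p$. By linearity and (c), two values of $a_p$ that both give $F(x)\le t$ differ by at most $Ct$. Since $a_p$ is uniform in a unit ball of real dimension $2n+2$,
$$\mathbb P\bigl(F(x)\le t\bigr)\le Ct^{2n+2}\qquad(t>0).\tag{4}$$

*One ball.* For $p\in\Lambda$, let $E_p$ be the event that $F\le\eta$ somewhere on $B(p,1)$. Fix a maximal $\eta$-separated subset of this ball. By (2) it has at most $C\eta^{-2n}$ points. If $E_p$ occurs, then (3) gives $F\le CN\eta$ at one of them. So (4) gives
$$\mathbb P(E_p)\le C\eta^{-2n}(N\eta)^{2n+2}=CN^{2n+2}\eta^2=:q.$$

*All balls.* The event $E_p$ depends only on the coefficients indexed by $\Lambda\cap B(p,4R)$. It is therefore independent of the family of all $E_{p'}$ with $d(p,p')>8R$. This family omits at most $N$ events.

Since $N\le CR^{2n}$ and $\eta=e^{-R}$, we can fix $R$, independently of $k$, so large that
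$$4Nq\le1\qquad\text{and}\qquad CN\eta^2\le\eta/10,$$
where the last $C$ is the one in (3). By Lemma 2, some choice of coefficients avoids every $E_p$. For that choice $F>\eta$ on all of $M$, and (3) gives (1). ∎

## 3. The zero set

The passage from a transverse section to a hypersurface follows [D], which adapts the classical Morse-theoretic proof of the Lefschetz theorem.

**Proposition 4.** *Let $n\ge2$, and let $s$ satisfy (1). Then $s$ is transverse to zero, and $V=s^{-1}(0)$ is a symplectic submanifold, Poincaré dual to $kh$, with normal bundle $L^k|_V$. For small $t>0$, the manifold $M$ is obtained from the tubular neighbourhood $U=\{|s|\le t\}$ by attaching handles of index at least $n$.*

*Consequently $V$ is nonempty and connected, and $\pi_j(V)\to\pi_j(M)$ is bijective for $j\le n-2$ and surjective for $j=n-1$.*

*Proof.* Write $\omega_k=k\omega$. At a point of $V$, inequality (1) gives $|\bar\partial s|<|\partial s|$. Identify the fibre of $L^k$ unitarily with $\mathbb C$, and regard $\nabla s$ as a complex covector $\xi$. Then
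$$i\,\xi\wedge\bar\xi\wedge\omega_k^{n-1}=\tfrac1n\bigl(|\partial s|^2-|\bar\partial s|^2\bigr)\,\omega_k^n>0.$$
So $\xi$ is onto, and $\omega$ is nondegenerate on $\ker\xi=TV$. The symplectic orientation of $V$ agrees with its orientation as a zero set. This proves the assertions about transversality, the homology class and the normal bundle.

On $M\setminus V$, put $u=\log|s|$ and write
$$\nabla s=\theta\otimes s,\qquad\bar\partial s=\alpha\otimes s.$$
Then $\theta=du+i\lambda$ for a real 1-form $\lambda$, and the curvature equation is $d\lambda=-\omega_k$. The imaginary part of $2\alpha=\theta+i\,\theta\circ J$ is $\lambda+du\circ J$. Hence
$$d(du\circ J)=\omega_k+2\operatorname{Im}d\alpha.\tag{5}$$

Consider a critical point of $u$. There $\theta$ is purely imaginary, so $|\theta|=\sqrt2\,|\alpha|$. Dividing (1) by $|s|$ gives
$$|\alpha|+\frac{|\nabla\bar\partial s|}{|s|}<\frac{1+|\theta|}{10}.$$
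It follows that $|\theta|<1$. Since $\nabla\bar\partial s=(\nabla\alpha+\theta\otimes\alpha)\otimes s$, we get
$$|\nabla\alpha|\le\frac{|\nabla\bar\partial s|}{|s|}+|\alpha|<\frac15.$$
Let $H$ be the Hessian of $u$ at this point, and let $v$ be a unit vector. Evaluating (5) on $(v,Jv)$ gives
$$H(v,v)+H(Jv,Jv)=-1-2\operatorname{Im}d\alpha(v,Jv)\le-1+4|\nabla\alpha|<0.\tag{6}$$

By transversality, for small $t$ the set $U$ is a tubular neighbourhood of $V$, and $u$ has no critical point on $\partial U$. On the compact manifold $\{|s|\ge t\}$, the condition that the left side of (6) be negative for all unit vectors at all critical points is $C^2$-open. We may therefore perturb $u$, away from the boundary, to a Morse function with the same property and with its minimum still attained exactly on $\partial U$.

If $H$ is positive definite on a subspace $P$, this property forces $P\cap JP=0$, so $\dim P\le n$. Every critical point thus has index at least $n$, and Morse theory gives the handle decomposition. ∎

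Propositions 1 and 4 together prove Donaldson's hypersurface theorem, with the Lefschetz property, for all sufficiently large $k$.

## 4. Proof of Theorem A

We begin with two elementary observations.

**Integrality.** On a symplectically aspherical manifold we may assume that $[\omega]/2\pi$ is integral. Indeed, the classes vanishing on spheres form a subspace of $H^2(M;\mathbb R)$ defined by integral linear equations. Rational classes are dense in this subspace, and nondegeneracy is an open condition. So we can perturb $\omega$ and rescale it.

**Four-manifolds with $\pi_2=0$.** Let $X$ be a closed connected oriented 4-manifold with $\pi_1(X)=\pi$ and $\pi_2(X)=0$. A $K(\pi,1)$ is obtained from $X$ by attaching cells of dimension at least four. Thus $H_j(X)\to H_j(\pi)$ is bijective for $j\le2$ and onto for $j=3$. Poincaré duality gives
$$b_3(\pi)\le b_3(X)=b_1(\pi),\qquad\chi(X)=2-2b_1(\pi)+b_2(\pi).\tag{7}$$
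In particular, $\chi(X)$ is determined by $\pi$.

**Proposition 5.** *A group realized in dimension at least six belongs to $\mathcal B_4$.*

*Proof.* A symplectic submanifold of a symplectically aspherical manifold is symplectically aspherical. Hence, as long as the dimension is at least six, Propositions 1 and 4 lower it by two without changing the fundamental group.

We may therefore assume that the group is realized by a 6-manifold $M$. For all large $k$ it is then realized by a 4-manifold $V_k\subset M$ dual to $kh$. From $c(TM)|_{V_k}=c(TV_k)(1+kh)$ we obtain
$$\chi(V_k)=\langle c_2(TV_k),[V_k]\rangle=\bigl\langle k^3h^3-k^2h^2c_1(M)+kh\,c_2(M),\,[M]\bigr\rangle.$$
This tends to infinity with $k$, since $\langle h^3,[M]\rangle>0$. By (7), $\pi_2(V_k)\ne0$ for large $k$. ∎

*Proof of Theorem A.* A symplectically aspherical surface has positive genus and is aspherical. Its fundamental group therefore has $b_2=1$ and $b_3=0$.

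*Part 1* is contained in (7).

*Part 2.* Let $M$ realize $\pi$. Since $b_3(\pi)>0$, it is not a surface. If $\dim M=4$, then $\pi_2(M)\neq0$ by part 1. If $\dim M\ge6$, apply Proposition 5.

*Part 3.* If $\pi_2(M)\ne0$, there is nothing to prove. Otherwise a $K(\pi,1)$ is obtained from $M$ by attaching cells of dimension at least five. Then $b_j(\pi)=b_j(M)$ for $j\le3$, and part 2 applies.

*Parts 4–6.* In each case one factor has $b_3\ge1$ or $b_2\ge2$, so it is realized in dimension at least four. A product of symplectically aspherical manifolds is symplectically aspherical. The product group is therefore realized in dimension at least six, and Proposition 5 applies. ∎

## 5. Proof of Theorem B

We use the following observation of Gromov, proved in [G, Lemma 1]:

> If $f:Y\to X$ is a branched covering of a closed symplectic manifold $(X,\omega)$, and its branch locus is a symplectic submanifold of codimension two, then $Y$ has a symplectic form in the class $f^*[\omega]$.

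Suppose first that $(M,\omega)$ realizes a surface group $\pi$. Build a $K(\pi,1)$ from $M$ by attaching cells of dimension at least three. The class $[\omega]$ vanishes on the attaching spheres of the 3-cells, so it extends over $K(\pi,1)$. Since $H^4(\pi;\mathbb R)=0$, we get $[\omega]^2=0$. Thus $M$ is a surface of positive genus, and $\pi_2(M)=0$. Hence $\pi\notin\mathcal B$.

Now let $\pi$ be symplectically aspherical and not a surface group. We must show that $\pi\in\mathcal B_4$. By Proposition 5, we may assume that $\pi$ is realized by a 4-manifold $X$, with $[\omega]/2\pi$ integral. For large $k=2m$, take $s$, $V$ and $U$ from Propositions 1 and 4, and set
$$Y=\{(x,w):x\in X,\ w\in L^m_x,\ w\otimes w=s(x)\}.$$
Since $s$ is transverse to zero, $Y$ is a smooth closed 4-manifold. The projection $f:Y\to X$ is a double cover branched along $V$, and $Y$ is connected because $V\ne\emptyset$. By the quoted lemma, $Y$ is symplectically aspherical.

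We claim that $f$ induces an isomorphism on $\pi_1$. The set $U'=f^{-1}(U)$ is a tubular neighbourhood of $f^{-1}(V)\cong V$, so $f:U'\to U$ is a homotopy equivalence. The manifold $X$ is obtained from $U$ by attaching handles of index at least two. Since $f$ is unbranched over these handles, $Y$ is obtained from $U'$ by attaching their lifts.

Thus $\pi_1(X)$ and $\pi_1(Y)$ are the quotients of $\pi_1(U)$ and $\pi_1(U')$ by the normal closures of the attaching circles of the 2-handles. Each attaching circle upstairs maps homeomorphically onto one downstairs, and every attaching circle downstairs arises this way. The isomorphism $\pi_1(U')\to\pi_1(U)$ therefore matches the two normal closures, which proves the claim.

Finally, $\chi(V)=\langle(c_1(X)-kh)\,kh,[X]\rangle$, so
$$\chi(Y)=2\chi(X)-\chi(V)=k^2\langle h^2,[X]\rangle+O(k)\longrightarrow\infty.$$
By (7), $\pi_2(Y)\neq0$ for large $k$. Hence $\pi\in\mathcal B_4$. ∎

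In particular, $\mathcal A_4\subset\mathcal B_4$, and $\mathcal A\setminus\mathcal B$ consists exactly of the surface groups. The growth of the Euler characteristic of Donaldson submanifolds, used here and in Proposition 5, is standard; compare [A1].
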